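\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{mathtools}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\calclayout

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\T{\mathbb{T}}
\newcommand\C{\mathbb{C}}
\newcommand\F{\mathcal{F}}
\newcommand\D{\mathcal{D}}
\newcommand\uf{\mathfrak{u}}
\newcommand\supp{\operatorname{supp}}
\newcommand\re{\operatorname{Re}}
\newcommand\Rot{\mathrm{Rot}}
\newcommand\Env{\mathrm{Env}}
\newcommand\CDual{\mathrm{CDual}}
\newcommand\DDual{\mathrm{DDual}}
\newcommand\Comp{\mathbf{Comp}(p)}
\newcommand\Erg{\mathbf{ErgDisc}_{\mathrm{sec}}(p)}
\newcommand\WSub{\mathbf{WSub}(\D_p)}
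\newcommand\spec{\sigma_{\mathrm{p}}}
\newcommand\Eu{\mathrm{E}_{\mathrm{u}}}

\begin{document}

\baselineskip=17pt
\setlength\parindent{0pt}

\title[The Halmos--von Neumann Theorem for Group Bundles]{An Elementary Proof of the Halmos--von Neumann Theorem for Abelian Group Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Anglewitz, Hermle and Kreidler have extended the topological Halmos--von Neumann theorem to open abelian group \emph{bundles} over locally compact spaces. Their theorem identifies three categories: compactifications of the bundle, relatively ergodic systems with relative discrete spectrum and a section, and well-supported sheaves of local characters.\medskip

\noindent We give a short proof of the full result from point-set topology and the classical duality between discrete and compact abelian groups. Haar systems, C*-algebras, Banach bundles and the Arzel\`a--Ascoli theorem are not needed. Their place is taken by the fact that repeated squaring drives every point of the circle other than $1$ out of the right half-plane.
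\end{abstract}

\maketitle

\section*{Introduction}

Let an abelian topological group act ergodically on a compact space, and suppose that the eigenfunctions separate points. By the topological version of the theorem of Halmos and von Neumann \cite{HN}, the action is a rotation on a compactification of the group. It is determined by its eigenvalues, and these can form any subgroup of the dual group (see \cite[Section 5.5]{Walters} and \cite[Theorems 4.4 and 4.25]{HK}).\medskip

Anglewitz, Hermle and Kreidler recently proved the following generalization, in which the acting group varies over a base space (see \cite[Theorem 4.49]{AHK}; all terms are defined below).

\begin{theorem*}
Let $p \colon G \rightarrow M$ be an open topological abelian group bundle over a locally compact space. Then there are equivalences between
\begin{enumerate}[(i)]
\item the category $\Comp$ of group bundle compactifications of $p$,
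\item the category $\Erg$ of relatively ergodic systems over $p$ with relative discrete spectrum and distinguished section, and
\item the category $\WSub^{\mathrm{op}}$, opposite to that of the well-supported subsheaves of the dual sheaf $\D_p$.
\end{enumerate}
The equivalence from (ii) to (iii) sends a system to its point spectrum.
\end{theorem*}

The purpose of this article is to prove this theorem by elementary means, with the same hypotheses and the same functors as in \cite{AHK} (see Theorems \ref{hvncat} and \ref{hvnmain}). There are three main steps.
\begin{enumerate}[(1)]
\item A character of one fiber of a proper Hausdorff abelian group bundle extends to the nearby fibers. We take any continuous extension and correct it by an explicit series so that it commutes with squaring. It is then automatically multiplicative near the given fiber (Proposition \ref{extension}).
\item The dual of a well-supported sheaf is an open bundle. The limits of points of nearby fibers form a subgroup, and no non-trivial character can annihilate it (Proposition \ref{dualbundle}).
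\item The eigenfunctions of a system, normalized along the section, map the system isomorphically onto the dual of its point spectrum (Proposition \ref{representation}).
\end{enumerate}

\subsection*{Related Results and Context}
As far as we know, the only earlier proof is the one in \cite{AHK}. It takes (1) from the representation theory of compact group bundles in \cite{EJK}. It obtains (2) by identifying the dual bundle with the spectrum of a groupoid C*-algebra, as in \cite{MRW}, and applying Renault's theorem on the continuity of the dual Haar system \cite{Renault}. Rotations are shown to have relative discrete spectrum by integration in Banach bundles. Finally, the compactification belonging to a system is constructed as an enveloping semigroup bundle, whose properness comes from the Arzel\`a--Ascoli theorem of \cite{EK}. We use none of these results. The methods of \cite{AHK} also give information beyond the classification, for instance on systems without a section, which we do not reprove.\medskip

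Several of our ideas have earlier sources. The series in (1) is a form of the doubling method of Hyers \cite{Hyers} for approximate homomorphisms; see \cite{Cenzer} for that problem on the circle. Step (2) is a bundle analogue of the continuity of annihilators in the Chabauty topology (see \cite{Cornulier}). Step (3) follows the classical eigenfunction approach to the Halmos--von Neumann theorem. All definitions are those of \cite{AHK}, as is the device of verifying an identity on a closed subsemigroup bundle that contains the generators. In particular, parts (i) and (iii) of Lemma \ref{basiccomp}, the ergodicity of rotations and Proposition \ref{envelope} are proved essentially as there. For related work on non-ergodic $\mathbb{Z}$-actions and on duality for second countable bundles, see \cite{Edeko} and \cite{Goehle}, respectively.

\subsection*{Organization of the Article}
Section \ref{secprelim} lists the classical results we rely on and proves three lemmas of general topology. Steps (1) and (2) are carried out in Section \ref{secharm}. In Section \ref{seccomp} we construct a compactification from each well-supported subsheaf. Section \ref{secdyn} contains step (3) and the proof of the theorem.

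\subsection*{AI Disclosure Statement} The text and the proofs of this article were produced by an AI system.

\section{Preliminaries}\label{secprelim}

\subsection{Notation and Terminology}
Compact and locally compact spaces are Hausdorff. We fix a locally compact space $M$, and the letters $U$ and $V$ always stand for open subsets of $M$. Groups are written multiplicatively, and $\T$ is the unit circle.\medskip

We use the Stone--Weierstrass theorem and Tietze's theorem, by which a continuous complex function on a compact subset of a locally compact space has a continuous extension with compact support. The only other input is classical Pontryagin duality (see, e.g., \cite[Chapter 4]{Folland}).

\begin{theorem}\label{classical}
Let $A$ be an abelian group, and let $A^*$ be the compact group of all homomorphisms $A \rightarrow \T$ with the topology of pointwise convergence.
\begin{enumerate}[(i)]
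\item The continuous characters of any compact abelian group separate its points.
\item Every continuous character of $A^*$ is the evaluation at a unique element of $A$.
\item If $S \subseteq A^*$ is a non-empty subsemigroup that is not dense, then there is $a \neq 1$ in $A$ with $x(a) = 1$ for all $x \in S$.
\end{enumerate}
\end{theorem}

For (iii), recall that a non-empty closed subsemigroup of a compact group is a subgroup, since $x^{-1}$ is a cluster point of $(x^k)_{k \geq 1}$. Now apply (i) to $A^*/\overline{S}$ and use (ii).

\subsection{Topological Bundles}
A \textbf{topological bundle} is a continuous surjection $q \colon \Omega \rightarrow M$. We write $\Omega_m \coloneqq q^{-1}(\{m\})$ for $m \in M$ and $\Omega_L \coloneqq q^{-1}(L)$ for $L \subseteq M$. The bundle is \textbf{open} if $q$ is an open map, \textbf{proper} if $\Omega_L$ is quasi-compact for all compact $L$, and \textbf{Hausdorff} if $\Omega$ is. A \textbf{morphism} of bundles is a continuous map commuting with the projections, and a \textbf{section} is a continuous right inverse of $q$. The fiber product $\Omega \times_M \Omega'$ consists of the pairs lying over a common base point. The same terms are used for bundles over an open subset of $M$.

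\begin{lemma}\label{proper}
Let $q \colon K \rightarrow M$ be a proper Hausdorff bundle.
\begin{enumerate}[(i)]
\item The space $K$ is locally compact, and every morphism $\Phi$ from $q$ to a Hausdorff bundle $q' \colon K' \rightarrow M$ is a closed map.
\item An open set $O \subseteq K$ containing $K_m$ contains $K_V$ for some neighborhood $V$ of $m$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $V$ be relatively compact. Then $K_{\overline{V}}$ is compact, so for closed $D \subseteq K$ the set $\Phi(D) \cap K'_V = \Phi(D \cap K_{\overline{V}}) \cap K'_V$ is closed in $K'_V$. Since such sets $V$ cover $M$, this proves (i). In particular $q$ is closed, and we can take $V \coloneqq M \setminus q(K \setminus O)$ in (ii).
\end{proof}

\begin{lemma}\label{forall}
Let $q \colon X \rightarrow U$ be a bundle, $r \colon Y \rightarrow U$ an open bundle and $C \subseteq X \times_U Y$ closed. Then $\{x \in X \mid (x,y) \in C \textrm{ for all } y \in Y_{q(x)}\}$ is closed in $X$.
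\end{lemma}
\begin{proof}
The projection $X \times_U Y \rightarrow X$ is open, as it maps a basic open set $O \times_U O'$ onto $O \cap q^{-1}(r(O'))$. The set in question is the complement of the image of the complement of $C$.
\end{proof}

\subsection{Spaces of Continuous Fiber Maps}
This subsection is needed only because some objects of \cite{AHK} are defined through the following topology. For a bundle $q \colon \Omega \rightarrow M$ and a space $Z$, let $\mathrm{C}_q(\Omega,Z) \coloneqq \bigsqcup_{m \in M} \mathrm{C}(\Omega_m,Z)$, with projection $\mathrm{s}$ to $M$. Its \textbf{compact-open topology} is generated by the sets
\begin{align*}
\mathrm{W}(U,C,O) \coloneqq \{\vartheta \in \mathrm{s}^{-1}(U) \mid \vartheta(C \cap \Omega_{\mathrm{s}(\vartheta)}) \subseteq O\}
\end{align*}
with $C \subseteq \Omega$ quasi-compact and $O \subseteq Z$ open. The usual proof of the exponential law carries over (cf. \cite{James} and \cite[Proposition 1.22]{AHK}).

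\begin{lemma}\label{exponential}
Assume that each point of $\Omega$ has a neighborhood base of compact sets. Let $X$ be a space with a continuous map to $M$. A map $\Lambda \colon X \rightarrow \mathrm{C}_q(\Omega,Z)$ over $M$ is continuous if and only if $X \times_M \Omega \rightarrow Z,\, (x,y) \mapsto \Lambda(x)(y)$ is continuous.
\end{lemma}
\begin{proof}
If $\vartheta(y)$ lies in an open set $O$, then $\vartheta \in \mathrm{W}(M,C,O)$ for some compact neighborhood $C$ of $y$, and evaluation maps $\mathrm{W}(M,C,O) \times_M C$ into $O$. Thus evaluation is continuous, which gives necessity. Conversely, the set $\{(x,y) \in X \times_M C \mid \Lambda(x)(y) \notin O\}$ is closed in $X \times C$. For quasi-compact $C$ its projection $D$ to $X$ is therefore closed, and $\Lambda^{-1}(\mathrm{W}(U,C,O)) = X_U \setminus D$ is open.
\end{proof}

\section{Relative Harmonic Analysis without Integration}\label{secharm}

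\subsection{Local Characters}

\begin{definition}
A \textbf{group bundle} is a topological bundle $q \colon H \rightarrow M$ whose fibers are groups such that multiplication $H \times_M H \rightarrow H$, inversion and the unit section $1 \colon M \rightarrow H$ are continuous. It is \textbf{abelian} if all fibers are. \textbf{Morphisms} of group bundles are required to be homomorphisms on the fibers. We call $S \subseteq H$ \textbf{multiplicative} if $xy \in S$ for all $x,y \in S$ in a common fiber.\medskip

A \textbf{local character} over $U$ is a continuous map $H_U \rightarrow \T$ that is a homomorphism on each fiber. The groups $\D_q(U)$ of local characters, with the restriction maps, form the \textbf{dual sheaf} $\D_q$.
\end{definition}

Our basic observation is that
\begin{align}\label{doubling}
\textrm{for every } z \in \T \setminus \{1\} \textrm{ there is } k \geq 0 \textrm{ with } \re z^{2^k} \leq 0.
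\end{align}
Indeed, if $z = \mathrm{e}^{\mathrm{i}\theta}$ with $0 < |\theta| < \pi/2$, then $\pi/2 \leq 2^k|\theta| < \pi$ for some $k$. On proper bundles this has the following consequence.

\begin{lemma}\label{rigid}
Let $q \colon K \rightarrow M$ be a proper Hausdorff bundle, $m \in U$, and $g \colon K_U \rightarrow \T$ continuous with $g = 1$ on $K_m$. Then $m$ has a neighborhood $V \subseteq U$ such that $\{1\}$ is the only non-empty subset of $g(K_V)$ closed under squaring. In particular, if $q$ is a group bundle and $g(x^2) = g(x)^2$ for all $x \in K_U$, then $g = 1$ on $K_V$.
\end{lemma}
\begin{proof}
By Lemma \ref{proper} (ii) we can choose $V$ with $\re g > 0$ on $K_V$. Now use \eqref{doubling}.
\end{proof}

We can now extend characters from a single fiber.

\begin{proposition}\label{extension}
Let $q \colon H \rightarrow M$ be a proper Hausdorff abelian group bundle and $m \in M$. Every continuous character $\varrho$ of $H_m$ extends to a local character over a neighborhood of $m$.
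\end{proposition}
\begin{proof}
Extend $\varrho$ to a continuous function $f \colon H \rightarrow \C$. The function $f(x^2)\overline{f(x)}^2$ equals $1$ on $H_m$, so by Lemma \ref{proper} (ii) it has positive real part on $H_U$ for some neighborhood $U$ of $m$. In particular $f$ has no zeros in $H_U$. Replacing $f$ by $f/|f|$ there, we obtain
\begin{align*}
f(x^2) = f(x)^2\, \mathrm{e}^{\mathrm{i}a(x)} \quad \textrm{for } x \in H_U
\end{align*}
with a continuous function $a \colon H_U \rightarrow (-\pi/2,\pi/2)$ vanishing on $H_m$. The series
\begin{align*}
b(x) \coloneqq \sum_{k=0}^{\infty} 2^{-k-1} a\bigl(x^{2^k}\bigr)
\end{align*}
converges uniformly on $H_U$. Its sum is continuous, vanishes on $H_m$ and satisfies $a(x) + b(x^2) = 2b(x)$. Hence $\psi \coloneqq f\mathrm{e}^{\mathrm{i}b} \colon H_U \rightarrow \T$ is a continuous extension of $\varrho$ with $\psi(x^2) = \psi(x)^2$.\medskip

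On the proper Hausdorff group bundle $H \times_M H$ consider, over $U$, the function
\begin{align*}
g(x,y) \coloneqq \psi(xy)\psi(x)^{-1}\psi(y)^{-1}.
\end{align*}
It equals $1$ over $m$, and $g(x^2,y^2) = g(x,y)^2$ because $x^2y^2 = (xy)^2$. By Lemma \ref{rigid} we have $g = 1$ over a neighborhood $V$ of $m$, which means $\psi|_{H_V} \in \D_q(V)$.
\end{proof}

\subsection{The Dual Bundle of a Sheaf}
Let $\F$ be a sheaf of abelian groups over $M$. We write $\F_m$ for its stalk at $m$, and $[\chi]_m$ for the germ of $\chi \in \F(U)$ at $m \in U$.

\begin{definition}
The sheaf $\F$ is \textbf{well-supported} if $\supp(\chi) \coloneqq \{m \in U \mid [\chi]_m \neq 1\}$ is open for all $U$ and all $\chi \in \F(U)$.\medskip

The \textbf{dual bundle} of $\F$ is the projection $q_{\F} \colon \F^* \rightarrow M$ of $\F^* \coloneqq \bigsqcup_{m \in M} (\F_m)^*$. It carries the coarsest topology for which $q_{\F}$ and all the functions
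\begin{align*}
\hat{\chi} \colon \F^*_U \rightarrow \T, \quad x \mapsto x([\chi]_{q_{\F}(x)}) \qquad (\chi \in \F(U))
\end{align*}
are continuous.
\end{definition}

Thus the fibers $\F_m^*$ have their usual compact topology, and a map $\Lambda \colon X \rightarrow \F^*$ over $M$ is continuous precisely when all $\hat{\chi} \circ \Lambda$ are.

\begin{remark}
In \cite{AHK} the set $\F^*$ is given the compact-open topology as a set of fiber maps on the \'etale space of $\F$. That space is covered by the open sets $\{[\chi]_m \mid m \in U\}$, each homeomorphic to $U$. So by Lemma \ref{exponential} the compact-open topology obeys the same continuity criterion, and the two topologies agree. Hence $q_{\F}$ is the bundle denoted by $\pi_{\F}^*$ there.
\end{remark}

\begin{proposition}\label{dualbundle}
For a sheaf $\F$ of abelian groups over $M$ the following assertions hold.
\begin{enumerate}[(i)]
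\item $q_{\F}$ is a proper Hausdorff abelian group bundle.
\item Every local character of $q_{\F}$ is, locally over $M$, of the form $\hat{\chi}$.
\item If $\F$ is well-supported, then $q_{\F}$ is open.
\end{enumerate}
\end{proposition}
\begin{proof}
For (i), note that $q_{\F}$ and the functions $\hat{\chi}$ separate points, so $\F^*$ is Hausdorff. Each $\hat{\chi}$ is a homomorphism on the fibers, so the group operations are continuous. Let $L \subseteq M$ be compact and $\uf$ an ultrafilter on $\F^*$ containing $\F^*_L$. Then $m \coloneqq \lim_{\uf} q_{\F}$ exists in $L$, and $\F^*_V \in \uf$ for every neighborhood $V$ of $m$. Therefore $x([\chi]_m) \coloneqq \lim_{\uf} \hat{\chi}$ is well-defined. It gives an element $x \in \F_m^*$, and $\uf$ converges to $x$ by the definition of the topology. Thus $\F_L^*$ is compact.\medskip

For (ii), let $\psi$ be a local character defined near $m$. By Theorem \ref{classical} (ii) it agrees on $\F_m^*$ with some $\hat{\chi}$. By Lemma \ref{rigid}, applied to $\psi/\hat{\chi}$, the two agree over a neighborhood of $m$.\medskip

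For (iii), let $O \subseteq \F^*$ be open, and suppose that $q_{\F}(O)$ is not a neighborhood of some $m \in q_{\F}(O)$. Choose an ultrafilter $\uf$ on $M$ converging to $m$ with $q_{\F}(O) \notin \uf$. Let $P \coloneqq \prod_{n \in M} \F_n^*$ be the group of all, possibly discontinuous, right inverses of $q_{\F}$. For $s \in P$ the limit $\lim_{\uf} s$ exists in $\F_m^*$ by (i) and the local compactness of $M$. It does not lie in $O$, since $s^{-1}(O) \subseteq q_{\F}(O)$. So
\begin{align*}
S \coloneqq \{\textstyle\lim_{\uf} s \mid s \in P\}
\end{align*}
is a subgroup of $\F_m^*$ that is not dense. By Theorem \ref{classical} (iii) there is $\chi \in \F(U)$ with $m \in \supp(\chi)$ and $\hat{\chi} = 1$ on $S$.\medskip

For each $n \in \supp(\chi)$ the subgroup $\hat{\chi}(\F_n^*)$ of $\T$ is non-trivial. By \eqref{doubling} we can thus choose $s \in P$ with $\re \hat{\chi}(s(n)) \leq 0$ for all $n \in \supp(\chi)$. As $\supp(\chi)$ is open and contains $m$, it belongs to $\uf$. Hence $\re \hat{\chi}(\lim_{\uf} s) \leq 0$, a contradiction.
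\end{proof}

\section{Group Bundle Compactifications}\label{seccomp}

From now on, $p \colon G \rightarrow M$ is a fixed open abelian group bundle. No separation or compactness property of $G$ is assumed.

\subsection{Consequences of Generation}

\begin{definition}\label{defcomp}
A \textbf{group bundle compactification} $(q,c)$ of $p$ consists of an open proper Hausdorff group bundle $q \colon H \rightarrow M$ and a morphism of group bundles $c \colon G \rightarrow H$ whose image \textbf{generates} $q$. This means that $H$ is the only closed multiplicative subset of $H$ containing $c(G)$.\medskip

These pairs form the category $\Comp$, in which a morphism $(q_1,c_1) \rightarrow (q_2,c_2)$ is a morphism of group bundles $\Phi$ with $\Phi \circ c_1 = c_2$. For a compactification $(q,c)$ we set
\begin{align*}
(c^*\D_q)(U) \coloneqq \{\psi \circ c|_{G_U} \mid \psi \in \D_q(U)\} \subseteq \D_p(U).
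\end{align*}
\end{definition}

We mostly use generation in the following form.

\begin{lemma}\label{generation}
Let $(q,c)$ be a compactification with total space $H$, let $Y \rightarrow U$ be an open bundle, and let $C \subseteq H_U \times_U Y$ be closed. If
\begin{align*}
S \coloneqq \{x \in H_U \mid (x,y) \in C \textrm{ for all } y \in Y_{q(x)}\}
\end{align*}
is multiplicative and contains $c(G_U)$, then $S = H_U$.
\end{lemma}
\begin{proof}
The set $S \cup H_{M \setminus U}$ is multiplicative, contains $c(G)$, and is closed by Lemma \ref{forall}.
\end{proof}

\begin{lemma}\label{basiccomp}
Let $(q,c)$ be a compactification with total space $H$.
\begin{enumerate}[(i)]
\item The bundle $q$ is abelian.
\item Let $\Phi$ be a morphism of topological bundles from $H_U$ to a Hausdorff group bundle over $U$. If $\Phi(c(t)y) = \Phi(c(t))\Phi(y)$ for all $(t,y) \in G_U \times_U H_U$, then $\Phi$ is a morphism of group bundles.
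\item There is at most one morphism from $(q,c)$ to a given compactification, and any such morphism is surjective.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), apply Lemma \ref{generation} with $Y = G$ to the condition $xc(t) = c(t)x$. This shows that every $c(t)$ is central in its fiber. A second application, with $Y = H$ and the condition $xy = yx$, gives the claim.\medskip

For (ii), apply Lemma \ref{generation} with $Y = H_U$ to the condition $\Phi(xy) = \Phi(x)\Phi(y)$. The resulting set $S$ is multiplicative, since for $x,x' \in S$ and $y$ in a common fiber
\begin{align*}
\Phi(xx'y) = \Phi(x)\Phi(x')\Phi(y) = \Phi(xx')\Phi(y).
\end{align*}

For (iii), the set on which two morphisms $(q,c) \rightarrow (q',c')$ agree is closed, multiplicative and contains $c(G)$. The image of a morphism is multiplicative, contains $c'(G)$, and is closed by Lemma \ref{proper} (i).
\end{proof}

\subsection{Compactifications from Well-Supported Subsheaves}
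A \textbf{subsheaf} $\F$ of $\D_p$ is a family of subgroups $\F(U) \subseteq \D_p(U)$ that is stable under restriction and contains every local character belonging to it locally. Ordered by inclusion, the well-supported subsheaves form the category $\WSub$.

\begin{proposition}\label{realization}
Let $\F$ be a well-supported subsheaf of $\D_p$, and define $c_{\F} \colon G \rightarrow \F^*$ by $c_{\F}(t)([\chi]_{p(t)}) \coloneqq \chi(t)$. Then $(q_{\F},c_{\F})$ is a compactification of $p$, and $c_{\F}^*\D_{q_{\F}} = \F$.
\end{proposition}
\begin{proof}
By Proposition \ref{dualbundle} the group bundle $q_{\F}$ is open, proper and Hausdorff. The identity $\hat{\chi} \circ c_{\F} = \chi$ shows that $c_{\F}$ is a morphism of group bundles and that $\F \subseteq c_{\F}^*\D_{q_{\F}}$. By Proposition \ref{dualbundle} (ii), each element of $(c_{\F}^*\D_{q_{\F}})(U)$ belongs to $\F$ locally, and hence lies in $\F(U)$.\medskip

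It remains to check generation. Let $S \subseteq \F^*$ be closed and multiplicative with $c_{\F}(G) \subseteq S$, and suppose that $S_m \neq \F_m^*$ for some $m$. Theorem \ref{classical} (iii) yields $\chi \in \F(U)$ with $[\chi]_m \neq 1$ and $\hat{\chi} = 1$ on $S_m$. Apply Lemma \ref{rigid} to $\hat{\chi}$ on the proper Hausdorff bundle $S \rightarrow M$. Since $\hat{\chi}(S_V)$ is closed under squaring, we get $\hat{\chi} = 1$ on $S_V$ for a neighborhood $V$ of $m$. Then $\chi = \hat{\chi} \circ c_{\F} = 1$ on $G_V$, contradicting $[\chi]_m \neq 1$.
\end{proof}

If $\F_2 \subseteq \F_1$, restricting characters of the stalks gives a map $\F_1^* \rightarrow \F_2^*$. It pulls each $\hat{\chi}$ back to $\hat{\chi}$, and so it is a morphism $(q_{\F_1},c_{\F_1}) \rightarrow (q_{\F_2},c_{\F_2})$.

\begin{definition}
The functor $\CDual \colon \WSub^{\mathrm{op}} \rightarrow \Comp$ sends $\F$ to $(q_{\F},c_{\F})$ and an inclusion to this restriction morphism.
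\end{definition}

\section{Classification of Systems with Relative Discrete Spectrum}\label{secdyn}

\subsection{Eigenfunctions and the Point Spectrum}

\begin{definition}\label{defsystem}
A \textbf{topological dynamical system} $(q,\varphi)$ over $p$ consists of an open proper Hausdorff bundle $q \colon K \rightarrow M$ and a continuous map $G \times_M K \rightarrow K,\, (t,x) \mapsto \varphi_t(x)$ that restricts to an action of $G_m$ on $K_m$ for every $m$. An \textbf{eigenfunction} for $\chi \in \D_p(U)$ is a bounded continuous function $f \colon K_U \rightarrow \C$ with
\begin{align*}
f(\varphi_t(x)) = \chi(t)f(x) \quad \textrm{for all } (t,x) \in G_U \times_U K_U.
\end{align*}
\begin{enumerate}[(i)]
\item The system is \textbf{relatively ergodic} if every bounded continuous invariant function on $K$ is the pullback of a continuous function on $M$.
\item It has \textbf{relative discrete spectrum} if, for each $m$, the restrictions to $K_m$ of the eigenfunctions defined near $m$ span a dense subspace of $\mathrm{C}(K_m)$.
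\item Its \textbf{point spectrum} $\spec^{\varphi}$ assigns to $U$ the set $\spec^{\varphi}(U)$ of all $\chi \in \D_p(U)$ having an eigenfunction of supremum norm one on every fiber over $U$.
\end{enumerate}
The objects of $\Erg$ are the triples $(q,\varphi,\tau)$, where $(q,\varphi)$ satisfies (i) and (ii) and $\tau$ is a section of $q$. Its morphisms are the equivariant bundle morphisms that carry the first section to the second.
\end{definition}

The span in (ii) is a unital $*$-subalgebra. By the Stone--Weierstrass theorem, (ii) thus holds if and only if the eigenfunctions separate the points of each fiber.

\begin{remark}
In \cite{AHK} these notions are phrased through sections of $\mathrm{C}_q(K,\C)$ and the Koopman operators $f \mapsto f \circ \varphi_t^{-1}$. By Lemma \ref{exponential}, bounded sections over $U$ are the same as bounded continuous functions on $K_U$. The eigenspaces of \cite{AHK} then consist of the complex conjugates of our eigenfunctions, which affects none of (i)--(iii).
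\end{remark}

\begin{lemma}\label{eigen}
For an object $(q,\varphi,\tau)$ of $\Erg$ with total space $K$ the following assertions hold.
\begin{enumerate}[(i)]
\item Each $\chi \in \spec^{\varphi}(U)$ has a unique eigenfunction $f_\chi \colon K_U \rightarrow \T$ with $f_\chi \circ \tau = 1$ on $U$. The functions $f_\chi$ separate the points of each fiber.
\item The point spectrum is a subsheaf of $\D_p$, and $\chi \mapsto f_\chi$ respects products and restrictions.
\item The point spectrum is well-supported.
\end{enumerate}
\end{lemma}
\begin{proof}
First, a continuous invariant function $g$ on $K_U$ is constant on each fiber. To see this at $m \in U$, take a compactly supported $u \in \mathrm{C}(U)$ with $u(m) = 1$, extend $(u \circ q)g$ by zero, and use relative ergodicity.\medskip

Hence the modulus of an eigenfunction $f$ is constant on fibers. Over the open set where $f \circ \tau \neq 0$, the quotient $f/(f \circ \tau \circ q)$ is therefore a $\T$-valued eigenfunction equal to $1$ along $\tau$, while $f$ vanishes on the remaining fibers. This gives the existence of $f_\chi$ and the separation property. The quotient of two candidates for $f_\chi$ is invariant and equals $1$ along $\tau$, so $f_\chi$ is unique. This proves (i).\medskip

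Products, conjugates and restrictions of such normalized eigenfunctions are again normalized eigenfunctions. If $\chi \in \D_p(U)$ belongs to the point spectrum locally, then the local normalized eigenfunctions agree on overlaps by uniqueness, and so they glue. This proves (ii).\medskip

For (iii), let $\chi \in \spec^{\varphi}(U)$ and $m \in U$. If $[\chi]_m = 1$, then $f_\chi = 1$ on $K_m$ by uniqueness. Conversely, let $f_\chi = 1$ on $K_m$, and take $V$ from Lemma \ref{rigid}. Since $\chi(t) = f_\chi(\varphi_t(\tau(p(t))))$, the set $\chi(G_V)$ is contained in $f_\chi(K_V)$. It is closed under squaring, hence equal to $\{1\}$, and so $[\chi]_m = 1$. Consequently,
\begin{align*}
\supp(\chi) = q(\{x \in K_U \mid f_\chi(x) \neq 1\}),
\end{align*}
and this set is open because $q$ is open.
\end{proof}

\subsection{Rotation Systems}
A compactification $(q,c)$ defines the \textbf{rotation system} $(q,\varphi_c)$ with $(\varphi_c)_t(x) \coloneqq c(t)x$. We set $\Rot(q,c) \coloneqq (q,\varphi_c,1)$, and $\Rot(\Phi) \coloneqq \Phi$ for morphisms.

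\begin{proposition}\label{rotation}
This defines a fully faithful functor $\Rot \colon \Comp \rightarrow \Erg$. The point spectrum of $\Rot(q,c)$ is $c^*\D_q$.
\end{proposition}
\begin{proof}
Write $q \colon H \rightarrow M$. If $f \in \mathrm{C}(H)$ is invariant, then Lemma \ref{generation} with $Y = H$ yields $f(xy) = f(y)$ for all $(x,y) \in H \times_M H$. Taking $y$ to be the unit gives $f = (f \circ 1) \circ q$, so the rotation system is relatively ergodic.\medskip

Each $\psi \in \D_q(U)$ is a $\T$-valued eigenfunction for $\psi \circ c$, so $c^*\D_q$ is contained in the point spectrum. These eigenfunctions separate the points of each fiber by Lemma \ref{basiccomp} (i), Theorem \ref{classical} (i) and Proposition \ref{extension}. Thus $\Rot(q,c)$ is an object of $\Erg$. Conversely, if $\chi$ is in the point spectrum, then $f_\chi \circ c = \chi$, and hence $f_\chi(c(t)y) = f_\chi(c(t))f_\chi(y)$. By Lemma \ref{basiccomp} (ii), applied to $(q,f_\chi) \colon H_U \rightarrow U \times \T$, the function $f_\chi$ is a local character. So $\chi \in (c^*\D_q)(U)$.\medskip

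Morphisms of compactifications are equivariant and preserve the unit section. Conversely, a morphism $\Phi \colon \Rot(q,c) \rightarrow \Rot(q',c')$ satisfies $\Phi(c(t)y) = c'(t)\Phi(y)$ and $\Phi \circ 1 = 1$. Hence $\Phi \circ c = c'$, and $\Phi$ is a morphism of compactifications by Lemma \ref{basiccomp} (ii).
\end{proof}

By Lemma \ref{eigen} it follows that $c^*\D_q$ is a well-supported subsheaf of $\D_p$. A morphism $\Phi \colon (q_1,c_1) \rightarrow (q_2,c_2)$ gives $c_2^*\D_{q_2} \subseteq c_1^*\D_{q_1}$, because $\psi \circ c_2 = (\psi \circ \Phi) \circ c_1$.

\begin{definition}
The functor $\DDual \colon \Comp \rightarrow \WSub^{\mathrm{op}}$ sends $(q,c)$ to $c^*\D_q$ and a morphism to this inclusion.
\end{definition}

We now recover a system from its point spectrum.

\begin{proposition}\label{representation}
Let $(q,\varphi,\tau)$ be an object of $\Erg$ with total space $K$, and let $\F \coloneqq \spec^{\varphi}$. Then
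\begin{align*}
\Theta \colon K \rightarrow \F^*, \quad \Theta(x)([\chi]_{q(x)}) \coloneqq f_\chi(x)
\end{align*}
is an isomorphism from $(q,\varphi,\tau)$ to $\Rot(\CDual(\F))$.
\end{proposition}
\begin{proof}
By Lemma \ref{eigen} the sheaf $\F$ is well-supported and $\Theta$ is well-defined and injective. The identity $\hat{\chi} \circ \Theta = f_\chi$ shows that $\Theta$ is continuous, that $\Theta \circ \tau = 1$, and that $\Theta(\varphi_t(x)) = c_{\F}(t)\Theta(x)$. By Lemma \ref{proper} (i) the map $\Theta$ is closed, so only surjectivity remains to be shown.\medskip

Apply Lemma \ref{generation} to the compactification $(q_{\F},c_{\F})$, the open bundle $Y = K$ and the closed set $\{(h,x) \in \F^* \times_M K \mid h\Theta(x) \in \Theta(K)\}$. The resulting set $S$ is multiplicative and contains $c_{\F}(G)$ by equivariance, so $S = \F^*$. Every $h \in \F_m^*$ therefore satisfies $h = h\Theta(\tau(m)) \in \Theta(K)$.
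\end{proof}

\subsection{Uniform Enveloping Semigroup Bundles}
At this point we know that $\Rot$ is an equivalence. The theorem of \cite{AHK} also names a particular essential inverse, which we now identify.

\begin{definition}
For a system $(q,\varphi)$ with total space $K$, let
\begin{align*}
\mathrm{C}(q) \coloneqq \bigsqcup_{m \in M} \mathrm{C}(K_m,K_m) \subseteq \mathrm{C}_q(K,K).
\end{align*}
The \textbf{uniform enveloping semigroup bundle} $\Eu(q,\varphi)$ is the smallest closed subset of $\mathrm{C}(q)$ that contains all $\varphi_t$ and is closed under fiberwise composition. We set $\Env(q,\varphi,\tau) \coloneqq (\mathrm{s}|_{\Eu(q,\varphi)},\, t \mapsto \varphi_t)$. For a morphism $\Phi$ in $\Erg$, we define $\Env(\Phi) \coloneqq \Phi^\sharp$ by the equation $\Phi^\sharp(\vartheta) \circ \Phi = \Phi \circ \vartheta$ on $K_{\mathrm{s}(\vartheta)}$.
\end{definition}

\begin{proposition}\label{envelope}
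This defines a functor $\Env \colon \Erg \rightarrow \Comp$. For each compactification $(q,c)$, the map $\lambda \colon x \mapsto \lambda_x$ with $\lambda_x(y) \coloneqq xy$ is an isomorphism from $(q,c)$ to $\Env(\Rot(q,c))$.
\end{proposition}
\begin{proof}
Write $q \colon H \rightarrow M$. By Lemma \ref{exponential} the map $\lambda \colon H \rightarrow \mathrm{C}(q)$ and the evaluation map $\mathrm{C}(q) \times_M H \rightarrow H$ are continuous. Thus $\vartheta \mapsto \vartheta(1)$ is a continuous left inverse of $\lambda$, and
\begin{align*}
\lambda(H) = \{\vartheta \in \mathrm{C}(q) \mid \vartheta(y) = \vartheta(1)y \textrm{ for all } y \in H_{\mathrm{s}(\vartheta)}\}
\end{align*}
is closed by Lemma \ref{forall}. So $\lambda$ is a closed embedding. It turns products into compositions and sends $c(t)$ to $(\varphi_c)_t$. Since $c(G)$ generates $q$, we obtain $\lambda(H) = \Eu(q,\varphi_c)$. Hence $\Env(\Rot(q,c))$ is a compactification, isomorphic to $(q,c)$ via $\lambda$.\medskip

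A morphism $\Phi \colon \Rot(q,c) \rightarrow \Rot(q',c')$ is a surjective morphism of compactifications by Proposition \ref{rotation} and Lemma \ref{basiccomp} (iii). The equation for $\Phi^\sharp$ therefore has the unique solution $\Phi^\sharp(\lambda_x) = \lambda_{\Phi(x)}$, which is a morphism of compactifications and depends functorially on $\Phi$. Finally, an isomorphism of systems identifies the enveloping bundles by conjugation. By Proposition \ref{representation} it was thus enough to consider rotation systems.
\end{proof}

\subsection{The Halmos--von Neumann Theorem for Abelian Group Bundles}
We can now prove \cite[Theorems 4.49 and 4.50]{AHK}.

\begin{theorem}\label{hvncat}
Let $p \colon G \rightarrow M$ be an open topological abelian group bundle over a locally compact space.
\begin{enumerate}[(i)]
\item The functors $\Rot$ and $\Env$ are essentially inverse equivalences between $\Comp$ and $\Erg$.
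\item The functors $\DDual$ and $\CDual$ are essentially inverse equivalences between $\Comp$ and $\WSub^{\mathrm{op}}$.
\item The functor $\DDual \circ \Env \colon \Erg \rightarrow \WSub^{\mathrm{op}}$ is an equivalence, and it sends each system to its point spectrum.
\end{enumerate}
\end{theorem}
\begin{proof}
In each of the three categories there is at most one morphism from one object to another. This is clear for $\WSub^{\mathrm{op}}$, is Lemma \ref{basiccomp} (iii) for $\Comp$, and then follows for $\Erg$ from Propositions \ref{rotation} and \ref{representation}. Consequently, all isomorphisms below are automatically natural.\medskip

Proposition \ref{envelope} gives $\Env(\Rot(q,c)) \cong (q,c)$. Every object $X$ of $\Erg$ is isomorphic to some $\Rot(q,c)$ by Proposition \ref{representation}, so also $\Rot(\Env(X)) \cong X$. This proves (i).\medskip

Proposition \ref{realization} gives $\DDual(\CDual(\F)) = \F$. By Propositions \ref{rotation} and \ref{representation},
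\begin{align*}
\Rot(q,c) \cong \Rot(\CDual(\DDual(q,c))),
\end{align*}
and since $\Rot$ is fully faithful, $(q,c) \cong \CDual(\DDual(q,c))$. This proves (ii).\medskip

The functor in (iii) is a composition of equivalences. By Proposition \ref{rotation}, its value at $X$ is the point spectrum of $\Rot(\Env(X))$, which is isomorphic to $X$.
\end{proof}

\begin{theorem}\label{hvnmain}
Consider the relatively ergodic systems over $p$ that have relative discrete spectrum and admit a section.
\begin{enumerate}[(i)]
\item Two of them are isomorphic exactly when their point spectra coincide.
\item Their point spectra are exactly the well-supported subsheaves of $\D_p$.
\item Each of them is isomorphic to the rotation system of a group bundle compactification of $p$.
\end{enumerate}
\end{theorem}
\begin{proof}
The point spectrum is invariant under isomorphisms and does not depend on a section. After choosing sections, (i) and (iii) follow from Proposition \ref{representation}. Part (ii) follows from Lemma \ref{eigen} and Propositions \ref{realization} and \ref{rotation}.
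\end{proof}

\begin{remark}
The openness of $p$ was used only in Lemma \ref{basiccomp} (i). If compactifications are required to be abelian in Definition \ref{defcomp}, then Theorems \ref{hvncat} and \ref{hvnmain} hold, with the same proofs, for every topological abelian group bundle over a locally compact space.
\end{remark}

\end{document}
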